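\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd,enumerate}
\usepackage[margin=1.25in]{geometry}

\newcommand{\DG}{\operatorname{DG}}
\newcommand{\DGG}{\operatorname{DG}\Gamma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\w}{\wedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{data}[theorem]{Data}
\newtheorem{conventions}[theorem]{Conventions}
\numberwithin{equation}{theorem}

\begin{document}

\title[Self-dual resolutions of length four]{A short proof that self-dual resolutions of length four are Differential Graded Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 16E45}
\keywords{Differential Graded Algebras, divided powers, Poincar\'e duality}

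\begin{abstract}
Let $F$ be a self-dual resolution of length four of a cyclic module over a commutative ring $P$, by free modules of finite rank, with $F_0=P$. For Noetherian $P$, Kustin proved that $F$ is a Differential Graded Algebra with divided powers and Poincar\'e duality. His proof combines two constructions, one adapted to the prime $2$ and one to the prime $3$. We give a short proof in which a single correction makes the multiplication associative over any commutative ring. The correction is found by comparing $F$ with the Koszul complex in degree three.
\end{abstract}

\maketitle

\section{Introduction.}

Let $P$ be a commutative ring and
$$F:\quad 0\to F_4\to F_3\to F_2\to F_1\to F_0=P$$
be an acyclic complex of free modules of finite rank which is isomorphic to its dual. Theorem~\ref{main} asserts that $F$ is a Differential Graded ($\DG$) Algebra with divided powers and Poincar\'e duality. This theorem is due to Kustin \cite[Thm.~4.6]{K19}, who states it for Noetherian $P$. Our aim is to give a much simpler proof. The only tools we use are the lifting property of free modules and the five lemma.

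Buchsbaum and Eisenbud \cite{BE77} showed that a free resolution with $F_0=P$ always has a multiplication which obeys every $\DG$-algebra axiom, with the possible exception of associativity. In length at most three, associativity is automatic. In length four there may be no associative choice \cite{Av81}, and in length five even self-duality does not guarantee one \cite{Sr96}. When an associative choice exists, it can be used to compute Poincar\'e series \cite{AKM} and to build matrix factorizations \cite{K22}.

Self-dual resolutions of length four were first treated in the case of minimal resolutions over a Gorenstein local ring, by Kustin and Miller \cite{KM80} when $2$ is a unit and by Kustin \cite{K87} when $3$ is a unit. For the general case, \cite{K19} develops a version of each argument without denominators. One version yields a product $F_1\times F_1\to F_2$ which satisfies the required equations up to a factor of $3$. The other, by prime avoidance and an induction over a basis of $F_1$, yields a product which satisfies them up to a factor of $2^n$. An integral combination of the two is then shown to generate an associative multiplication. We know of no other proof of the general statement.

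Our proof has three steps. Here $x$, $y$, and $z$ are elements of $F_1$.

In Lemma~\ref{start} we choose products $F_1\times F_i\to F_{i+1}$ which obey the product rule and for which $F_1\times F_3\to F_4$ is a perfect pairing.

Lemma~\ref{correct} is the new step. Extend the product $\bw^2F_1\to F_2$ by a map $\mu:\bw^3F_1\to F_3$, as in a comparison map from the Koszul complex to $F$. The difference $z(xy)-\mu(x\w y\w z)$ is a cycle. By exactness and the perfect pairing, it equals $d\big(z\,\alpha(x\w y)\big)$ for some $\alpha:\bw^2F_1\to F_3$. We use $\alpha$ as a homotopy to modify the products. The triple product $z(xy)$ becomes
$$\mu(x\w y\w z)+d(x)\cdot\alpha(y\w z)+d(y)\cdot\alpha(z\w x)+d(z)\cdot\alpha(x\w y).$$
This is invariant under cyclic permutation of $x,y,z$, which is exactly the associative law in degree three.

In Lemma~\ref{finish} we define the remaining products and the divided squares. The identities left to be checked all lie in $F_4$, and they follow from the injectivity of $F_4\to F_3$.

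Lemma~\ref{correct} takes the place of Sections 6--9 of \cite{K19}, and of the associativity calculation in Section 5 of that paper. The other ingredients are known, and we prove them in order to be self-contained. The construction of products by lifting comes from \cite[Prop.~1.1]{BE77}. The adjustment which makes the pairing perfect is that of \cite[3.4 and 3.5]{K19}, and the argument for duality on $F_2$ follows \cite[Thm.~1.5]{BE77} and \cite[3.6]{K19}. Modifying a product by a homotopy is the strategy of \cite{KM80,K87,K19}; the shape of the modification \eqref{star} is standard, see for instance \cite[Sect.~3.1]{GCNW}. Preimages in $F_4$ of degree three associators are used in \cite[Sect.~1]{N26} to obstruct associativity. The argument closest to ours is the one for the prime $3$ in \cite{K87} and \cite[Sect.~6]{K19}; the relation is explained in Remark~\ref{three}.

\tableofcontents

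\section{Notation, conventions, and preliminary results.}

\begin{conventions}\label{conv}
Throughout, $P$ is a commutative ring, not necessarily Noetherian.
\begin{enumerate}[\rm(a)]
\item We write $d$ for each differential $d_i:F_i\to F_{i-1}$ of a complex $F$, and $|a|=i$ if $a\in F_i$. A dot indicates multiplication by a scalar.
\item The following letters always denote elements of the indicated modules:
$$p\in P,\qquad x,y,z\in F_1,\qquad u,v\in F_2,\qquad w\in F_3,\qquad t\in F_4.$$
\item A complex $F$ is \emph{acyclic} if $\operatorname{H}_i(F)=0$ for $i\ne0$. Suppose $F$ is acyclic, $X$ is free, $i\geq 1$, and $f:X\to F_i$ satisfies $d\circ f=0$. Then $f=d\circ g$ for some $g:X\to F_{i+1}$. We call $g$ a \emph{lift} of $f$.
\item A bilinear map $A\times B\to C$ is a \emph{perfect pairing} if it induces isomorphisms $A\cong\Hom_P(B,C)$ and $B\cong\Hom_P(A,C)$.
\end{enumerate}
\end{conventions}

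\begin{definition}\label{DG}
Let $F$ be a complex of free $P$-modules of finite rank in non-negative degrees, with $F_0=P$. A \emph{$\DG$-algebra} structure on $F$ is an associative multiplication with identity $1\in F_0$, given by bilinear maps $F_i\times F_j\to F_{i+j}$, such that $ab=(-1)^{|a||b|}ba$, $aa=0$ for $|a|$ odd, and the \emph{product rule}
$$d(ab)=d(a)b+(-1)^{|a|}a\,d(b)$$
holds. It is a \emph{$\DGG$-algebra} structure if each $a$ of positive even degree is also assigned \emph{divided powers} $a^{(k)}\in F_{k|a|}$, for $k\ge0$, subject to the following rules (compare \cite[Def.~1.7.1]{GL}):
\begin{enumerate}[\rm(a)]
\item $a^{(0)}=1$, $a^{(1)}=a$, and $a^{(h)}a^{(k)}=\binom{h+k}{h}a^{(h+k)}$;
\item $(a+b)^{(k)}=\sum_{i+j=k}a^{(i)}b^{(j)}$;
\item for $k\geq2$, $(ab)^{(k)}$ is $0$ if $|a|$ and $|b|$ are odd, and is $a^kb^{(k)}$ if $|a|$ and $|b|$ are even and $|b|>0$;
\item $(a^{(h)})^{(k)}=\frac{(hk)!}{k!(h!)^k}a^{(hk)}$ for $h\ge 1$; and
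\item $d(a^{(k)})=d(a)a^{(k-1)}$ for $k\ge1$.
\end{enumerate}
A $\DG$-algebra $F$ of length $m$ \emph{exhibits Poincar\'e duality} if $F_m\cong P$ and every product $F_i\times F_{m-i}\to F_m$ is a perfect pairing.
\end{definition}

\section{Poincar\'e duality.}

\begin{data}\label{data}
Let $P$ be a commutative ring and
$$F:\quad 0\to F_4\xrightarrow{d_4}F_3\xrightarrow{d_3}F_2\xrightarrow{d_2}F_1\xrightarrow{d_1}F_0=P$$
be an acyclic complex of free $P$-modules of finite rank, with $F_4$ of rank one. Write $(-)^\vee=\Hom_P(-,F_4)$. Suppose that $F$ is isomorphic to the complex
$$F^\vee:\quad 0\to F_0^\vee\xrightarrow{d_1^\vee}F_1^\vee\xrightarrow{d_2^\vee}F_2^\vee\xrightarrow{d_3^\vee}F_3^\vee\xrightarrow{d_4^\vee}F_4^\vee.$$
\end{data}

Until Section~\ref{prove-finish} we only consider products whose left factor is in $F_1$.

\begin{definition}\label{partial}
Adopt Data~\ref{data}. A \emph{partial multiplication} on $F$ is a family of bilinear maps $F_1\times F_i\to F_{i+1}$, written $(x,a)\mapsto xa$, such that $x1=x$, $xx=0$, and
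\begin{equation}\label{rule}
d(xa)=d(x)\cdot a-x\,d(a)\qquad\text{for $a\in F_i$ and $1\le i\le4$.}
\end{equation}
It is \emph{perfect} if $F_1\times F_3\to F_4$ is a perfect pairing. It is \emph{cyclic} if $z(xy)=x(yz)$ for all $x,y,z\in F_1$.
\end{definition}

Notice that $xy=-yx$. The cases $i=1$ and $i=4$ of \eqref{rule} read
\begin{equation}\label{ends}
d(xy)=d(x)\cdot y-d(y)\cdot x\qquad\text{and}\qquad x\,d(t)=d(x)\cdot t.
\end{equation}

\begin{lemma}\label{start}
Adopt Data~{\rm\ref{data}}. Then $F$ has a perfect partial multiplication.
\end{lemma}

\begin{proof}
Define $xy$ by lifting the map $\bw^2F_1\to F_1$ which sends $x\w y$ to the cycle $d(x)\cdot y-d(y)\cdot x$. For $i=2,3,4$ in turn, and $a\in F_i$, the case $i-1$ of \eqref{rule} shows that $d(x)\cdot a-x\,d(a)$ is a cycle. Define $xa$ by lifting the resulting map $F_1\otimes F_i\to F_i$. This gives a partial multiplication, which we now adjust.

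Let $\phi_i:F_i\to F_{4-i}^\vee$ be the components of an isomorphism $\phi:F\to F^\vee$. The map $t\mapsto\phi_4(t)(1)$ is an automorphism of $F_4\cong P$. After multiplying $\phi$ by a unit, we may assume that it is the identity. Then $\la x,w\ra=\phi_3(w)(x)$ is a perfect pairing $F_1\times F_3\to F_4$, and
\begin{equation}\label{top}
\la x,d(t)\ra=\phi_4(t)(d(x))=d(x)\cdot t.
\end{equation}
By \eqref{ends} and \eqref{top}, for each $x$, the element $w\mapsto xw-\la x,w\ra$ of $F_3^\vee$ is killed by $d_4^\vee$. Since $F^\vee$ is acyclic, the resulting map $F_1\to F_3^\vee$ lifts to $F_2^\vee$. In other words, there is a bilinear map $\sigma:F_1\times F_2\to F_4$ with
$$xw-\la x,w\ra=\sigma(x,d(w)).$$
Replace $xv$ by $xv+d\sigma(x,v)$, and replace $xw$ by $\la x,w\ra$. The new products satisfy \eqref{rule}: for $i=1$ nothing has changed, for $i=2$ use $d^2=0$, for $i=4$ use \eqref{top}, and for $i=3$ observe that
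$$d\la x,w\ra=d(xw)-d\sigma(x,d(w))=d(x)\cdot w-\big[x\,d(w)+d\sigma(x,d(w))\big].\qedhere$$
\end{proof}

\section{The main result.}

Two more lemmas are needed. They are proved in Sections~\ref{prove-correct} and~\ref{prove-finish}, respectively.

\begin{lemma}\label{correct}
Adopt Data~{\rm\ref{data}}. If $F$ has a perfect partial multiplication, then it has one which is both perfect and cyclic.
\end{lemma}

\begin{lemma}\label{finish}
Adopt Data~{\rm\ref{data}}. Every perfect cyclic partial multiplication on $F$ extends to a $\DGG$-algebra structure which exhibits Poincar\'e duality.
\end{lemma}

\begin{theorem}\label{main}
The complex $F$ of Data~{\rm\ref{data}} admits a $\DGG$-algebra structure which exhibits Poincar\'e duality.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{start}, \ref{correct}, and~\ref{finish}, in that order.
\end{proof}

\section{The proof of Lemma~\ref{correct}.}\label{prove-correct}

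\begin{proof}
Fix a perfect partial multiplication. By \eqref{rule} and \eqref{ends},
$$d\big(z(xy)\big)=d(x)\cdot yz+d(y)\cdot zx+d(z)\cdot xy.$$
The right side is invariant under cyclic permutation of $x,y,z$ and vanishes when $x=y$. It therefore defines a map $\bw^3F_1\to F_2$, whose values are boundaries. The module $\bw^3F_1$ is free, so this map has a lift $\mu:\bw^3F_1\to F_3$.

Now $z(xy)-\mu(x\w y\w z)$ is a cycle, and it depends linearly on the element $(x\w y)\otimes z$ of $\bw^2F_1\otimes F_1$. Lift it to a map $\bw^2F_1\otimes F_1\to F_4$, and view the lift as a map $\bw^2F_1\to F_1^\vee$. The perfect pairing identifies $F_1^\vee$ with $F_3$. Thus there is a homomorphism $\alpha:\bw^2F_1\to F_3$ with
\begin{equation}\label{alpha}
z(xy)=\mu(x\w y\w z)+d\big(z\,\alpha(x\w y)\big).
\end{equation}
Define new products by
\begin{equation}\label{star}
x*y=xy+d\alpha(x\w y),\qquad x*v=xv-\alpha(x\w d(v)),
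\end{equation}
and $x*a=xa$ for $a$ in $F_0$, $F_3$, or $F_4$.

We check that $*$ is a partial multiplication. Clearly $x*x=0$. Since $d^2=0$, we have $d(x*y)=d(xy)$ and $x*d(w)=x\,d(w)$. Hence the cases $i=1,3,4$ of \eqref{rule} are unaffected. The case $i=2$ is
$$d(x*v)=d(x)\cdot v-x\,d(v)-d\alpha(x\w d(v))=d(x)\cdot v-x*d(v).$$
The pairing of $F_1$ with $F_3$ has not changed, so $*$ is perfect.

It remains to show that $*$ is cyclic. Expand the last term of \eqref{alpha} by \eqref{rule} to obtain
\begin{equation}\label{expanded}
z(xy)+z\,d\alpha(x\w y)=\mu(x\w y\w z)+d(z)\cdot\alpha(x\w y).
\end{equation}
It follows from \eqref{star}, \eqref{expanded}, and \eqref{ends} that
\begin{align*}
z*(x*y)&=z(xy)+z\,d\alpha(x\w y)-\alpha\big(z\w d(xy)\big)\\
&=\mu(x\w y\w z)+d(z)\cdot\alpha(x\w y)+d(x)\cdot\alpha(y\w z)+d(y)\cdot\alpha(z\w x).
\end{align*}
The last line is invariant under cyclic permutation of $x,y,z$. Therefore $z*(x*y)=x*(y*z)$.
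\end{proof}

\begin{remark}\label{three}
If $3$ is a unit, then one available choice of $\mu(x\w y\w z)$ is the average $\frac13\big(x(yz)+y(zx)+z(xy)\big)$. With this choice, \eqref{alpha} becomes
$$3\cdot d\big(z\,\alpha(x\w y)\big)=2\cdot z(xy)+y(xz)-x(yz).$$
The same three-term expression, with an element of $F_2$ in place of $z$, defines the correction in \cite[Sect.~6]{K19}, which goes back to \cite{K87}. The factor $3$ in those papers is the cost of averaging. The proof above avoids it because any lift $\mu$ will do. This is why no second construction, for the prime $2$, is needed.
\end{remark}

\section{The proof of Lemma~\ref{finish}.}\label{prove-finish}

\begin{proof}
Fix a perfect cyclic partial multiplication. We use repeatedly that $d_4$ is injective, so that an equation in $F_4$ may be checked after applying $d$.

\medskip\noindent{\it The multiplication.}
Let $F_0=P$ act by scalars on both sides, put $vx=xv$ and $wx=-xw$, and let all products of degree greater than four be zero. By \eqref{rule}, $d\big(d(v)v\big)=-d(v)d(v)=0$. Hence there is a unique element $v^{(2)}$ of $F_4$ with
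\begin{equation}\label{square}
d(v^{(2)})=d(v)v.
\end{equation}
Define
\begin{equation}\label{polar}
uv=(u+v)^{(2)}-u^{(2)}-v^{(2)}.
\end{equation}
Then
\begin{equation}\label{22}
d(uv)=d(u)v+d(v)u.
\end{equation}
The injectivity of $d_4$ shows that $uv$ is bilinear and symmetric, and that
\begin{equation}\label{quadratic}
vv=2\cdot v^{(2)}\qquad\text{and}\qquad (p\cdot v)^{(2)}=p^2\cdot v^{(2)}.
\end{equation}
We now have a unital graded-commutative multiplication on $F$ in which elements of odd degree have square zero.

\medskip\noindent{\it The product rule.}
By graded-commutativity it suffices to treat $F_i\times F_j$ with $i\le j$. The rule is trivial if $i=0$ or $i+j>5$. It is \eqref{rule} if $i=1$, and it is \eqref{22} if $i=j=2$. The one remaining case, $(i,j)=(2,3)$, asks that $d(v)w+v\,d(w)=0$ in $F_4$. This holds because \eqref{rule} and \eqref{22} give
$$d\big(d(v)w+v\,d(w)\big)=-d(v)d(w)+d(v)d(w)=0.$$

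\medskip\noindent{\it Associativity.}
For homogeneous $a,b,c$, write $[a,b,c]=(ab)c-a(bc)$. This element is zero if one of its arguments lies in $F_0$, or if its degree exceeds four. The cyclic condition gives $[x,y,z]=z(xy)-x(yz)=0$. Thus $[a,b,c]$ vanishes in every degree other than four. In degree four, the product rule yields
$$d[a,b,c]=[d(a),b,c]+(-1)^{|a|}[a,d(b),c]+(-1)^{|a|+|b|}[a,b,d(c)].$$
Each term on the right has degree three and so is zero. Hence $[a,b,c]=0$.

\medskip\noindent{\it Divided powers.}
For $a$ of positive even degree, put $a^{(0)}=1$, $a^{(1)}=a$, and $a^{(k)}=0$ if $k|a|>4$. Together with \eqref{square}, this defines all divided powers. The only instances of the rules in Definition~\ref{DG} which are not tautologies or trivial for degree reasons are \eqref{square}, \eqref{polar}, \eqref{quadratic}, and $(xy)^{(2)}=0$. For the last of these, associativity gives $x(xy)=y(xy)=0$, and therefore
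$$d\big((xy)^{(2)}\big)=d(x)\cdot y(xy)-d(y)\cdot x(xy)=0.$$

\medskip\noindent{\it Poincar\'e duality.}
Define $\Phi_i:F_i\to F_{4-i}^\vee$ by $\Phi_i(a)(b)=ab$. If $|a|+|b|=5$, then the product rule reads $d(a)b=(-1)^{|a|+1}a\,d(b)$. So each square of the diagram
$$\begin{CD}
F_4@>{d_4}>>F_3@>{d_3}>>F_2@>{d_2}>>F_1@>{d_1}>>F_0\\
@VV{\Phi_4}V@VV{\Phi_3}V@VV{\Phi_2}V@VV{\Phi_1}V@VV{\Phi_0}V\\
F_0^\vee@>{d_1^\vee}>>F_1^\vee@>{d_2^\vee}>>F_2^\vee@>{d_3^\vee}>>F_3^\vee@>{d_4^\vee}>>F_4^\vee
\end{CD}$$
commutes up to sign. Both rows are exact. The maps $\Phi_0$ and $\Phi_4$ are isomorphisms because $F_0=P$ and $F_4\cong P$. The maps $\Phi_1$ and $\Phi_3$ are isomorphisms because the partial multiplication is perfect. By the five lemma, $\Phi_2$ is an isomorphism as well. Thus every product $F_i\times F_{4-i}\to F_4$ is a perfect pairing.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Av81} L.~L.~Avramov, \emph{Obstructions to the existence of multiplicative structures on minimal free resolutions}, Amer. J. Math. \textbf{103} (1981), 1--31.

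\bibitem{AKM} L.~L.~Avramov, A.~R.~Kustin, and M.~Miller, \emph{Poincar\'e series of modules over local rings of small embedding codepth or small linking number}, J. Algebra \textbf{118} (1988), 162--204.

\bibitem{BE77} D.~A.~Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem{GCNW} L.~Guerrieri, T.~Chmiel, X.~Ni, and J.~Weyman, \emph{Grade three perfect ideals and length four self-dual resolutions}, arXiv:2512.01079.

\bibitem{GL} T.~H.~Gulliksen and G.~Levin, \emph{Homology of local rings}, Queen's Papers in Pure and Applied Mathematics \textbf{20}, Queen's University, Kingston, Ontario, 1969.

\bibitem{K87} A.~R.~Kustin, \emph{Gorenstein algebras of codimension four and characteristic two}, Comm. Algebra \textbf{15} (1987), 2417--2429.

\bibitem{K19} A.~R.~Kustin, \emph{Resolutions of length four which are Differential Graded Algebras}, arXiv:1904.12405.

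\bibitem{K22} A.~R.~Kustin, \emph{Use DG-methods to build a matrix factorization}, J. Commut. Algebra \textbf{14} (2022), 229--266.

\bibitem{KM80} A.~R.~Kustin and M.~Miller, \emph{Algebra structures on minimal resolutions of Gorenstein rings of embedding codimension four}, Math. Z. \textbf{173} (1980), 171--184.

\bibitem{N26} M.~Nelson, \emph{Uniform and relative non-associativity on minimal free resolutions}, arXiv:2611.08740.

\bibitem{Sr96} H.~Srinivasan, \emph{A grade five Gorenstein algebra with no minimal algebra resolutions}, J. Algebra \textbf{179} (1996), 362--379.

\end{thebibliography}

\end{document}
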